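# Ext groups of diagonalizable Cherednik modules, and BGG resolutions of unitary modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fishel, Griffeth and Manosalva expressed the Ext groups from standard modules to unitary modules of the cyclotomic rational Cherednik algebra as sums of products of Littlewood–Richardson numbers. For $c_0\neq0$ we compute these groups for every diagonalizable simple module, unitary or not. Their Poincaré polynomial is either zero or an explicit power of $q$ times a product of Gaussian binomial coefficients. For unitary modules it is zero or a single power of $q$, which proves the multiplicity-one property that those authors observed in examples. We also answer their question on resolutions: for every complex reflection group, every unitary simple module in category $\mathcal O$ has a BGG resolution.

## 1. Introduction

Let $H_c$ be the rational Cherednik algebra of a complex reflection group $W\subset GL(V)$ at a real parameter $c$. Write $\Delta(F)$ and $L(F)$ for the standard and simple objects of its category $\mathcal O_c$. We follow the conventions of [FGM].

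For $W=G(\ell,1,n)$ the parameter is $c=(c_0,d_0,\dots,d_{\ell-1})$, and the irreducible representations $S^\lambda$ of $W$ are indexed by $\ell$-partitions of $n$. A module is *diagonalizable* if the Dunkl–Opdam subalgebra acts semisimply on it. Unitary modules are diagonalizable. Put
$$E_{\mu\lambda}(q)=\sum_i \dim \operatorname{Ext}^i_{\mathcal O_c}(\Delta(\mu),L(\lambda))\,q^i .$$

### 1.1. Previous results

- Griffeth [G2] classified the diagonalizable and the unitary $L(\lambda)$ and gave bases for them.
- Fishel, Griffeth and Manosalva [FGM, Theorem 1.1] wrote the character of a diagonalizable $L(\lambda)$ as a sum over tableaux, in general infinite. For *unitary* $L(\lambda)$ they wrote each coefficient of $E_{\mu\lambda}$ as a sum of triple products of Littlewood–Richardson numbers. They observed that these coefficients seem always to be $0$ or $1$. They also asked whether unitary modules always have BGG resolutions, that is, resolutions by direct sums of standard modules.
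- Bowman, Norton and Simental obtained multiplicity one and BGG resolutions for unitary modules when $\ell=1$ [BNS1]. In higher level they treated modules of full support at parameters given by cylindrical charges [BNS2, §6]. Using Norton's work [N], they also deduced the existence of BGG resolutions for $\ell=2$. Other families of BGG resolutions appear in [BEG] and [GN].
- The characters of arbitrary $L(\lambda)$ can be computed recursively from affine parabolic Kazhdan–Lusztig polynomials [RSVV].

To my knowledge, no closed formula covering all diagonalizable modules was known, and both questions from [FGM] were open in general.

### 1.2. Notation for the formula

Assume $c_0\ne0$. A box $b$ in row $r$ and column $s$ of component $\beta(b)$ has content $\operatorname{ct}(b)=s-r$ and charged content $\operatorname{ct}_c(b)=d_{\beta(b)}+\ell c_0\operatorname{ct}(b)$. For distinct boxes of one component, $b<b'$ means that $b$ is weakly above and weakly to the left of $b'$.

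On $X=\mathbb R\times\mathbb Z/\ell$ define
$$T(t,j)=(t+1,j-1),\qquad G(t,j)=(t-\ell c_0,j).$$
Points $p,p'$ are *adjacent* if $p'=G^{\pm1}p$. The *base points* are $\rho_j=(-d_j,j)$. To a box $b$ attach the point
$$p(b)=G^{\operatorname{ct}(b)}\rho_{\beta(b)}=(-\operatorname{ct}_c(b),\beta(b)).$$

**A polyhedron.** Let $\Pi=\Pi(\lambda)$ be the set of functions $h:\lambda\to\mathbb R$ satisfying the following conditions, in which $k$ runs over the positive integers.

- **(Π1)** $h(b)>0$ for all $b$, and $h(b)<h(b')$ if $b<b'$.
- **(Π2)** $h(b)<k$ if $T^kp(b)$ is a base point.
- **(Π3)** $h(b)<h(b')+k$ if $T^kp(b)$ is adjacent to $p(b')$.

This set is nonempty, open and convex. We say that $m:\lambda\to\mathbb Z$ *realizes* $\mu$ if $m\in\overline\Pi$ and
$$\{T^{m(b)}p(b):b\in\lambda\}=\{p(v):v\in\mu\}\quad\text{as multisets.}$$
When $L(\lambda)$ is diagonalizable there is at most one candidate for $m$ (Corollary 5.2). To find it, sort the points of $\lambda$ and of $\mu$ in each $T$-orbit by first coordinate and match them in order.

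**Words.** Suppose $m$ realizes $\mu$, and fix $j$. Take the boxes $b\in\lambda$ such that $T^{m(b)}p(b)=G^a\rho_j$ for some $a\in\mathbb Z$, and call $a$ the *letter* of $b$. List these boxes by decreasing $m(b)$, breaking ties by the row-reading order of $\lambda$. Write down their letters, with a bar separating the boxes with $m(b)>0$ from those with $m(b)=0$. The letters of the resulting word $\omega_j$ are the contents of $\mu^j$.

**A polynomial.** Let $\omega=\omega_j$ and $\nu=\mu^j\ne\emptyset$. Let $\omega[a]$ be the subword formed by the letters $a$ and $a+1$. We will show that there is a unique content $g$ of $\nu$ such that $\omega[a]$ fails to alternate exactly when $\min(0,g)\le a<\max(0,g)$. In particular, $g=0$ when all these subwords alternate. Let $e$ be the number of letters $g$, and let $\kappa$ be the number of them to the left of the bar.

Remove from $\nu$ the rectangle whose corners are $(1,1)$ and the last box of content $g$. What remains is the disjoint union of the rows below the rectangle and the columns to its right. We call these *strips*.

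- A row strip whose last box has content $a$ is *reversed* if $\omega[a]$ begins with $a$.
- A column strip whose last box has content $a$ is *reversed* if $\omega[a-1]$ begins with $a$.

Let $N$ be the total size of the reversed strips, and set
$$F(\nu,\omega)=q^{\,N+\kappa(\kappa+|g|)}\binom{e}{\kappa}_{q^2},\qquad F(\emptyset,\omega)=1,$$
where the last factor is the Gaussian binomial coefficient in $q^2$.

### 1.3. New results

**Theorem A.** *Let $c_0\neq0$ and let $L(\lambda)$ be diagonalizable. If $\mu$ is not realized, then $E_{\mu\lambda}=0$. If $m$ realizes $\mu$, then*
$$E_{\mu\lambda}(q)=\prod_{j=0}^{\ell-1}F(\mu^j,\omega_j).$$
*Consequently, with $S^\lambda$ placed in degree zero, the graded character is the finite sum*
$$\operatorname{ch}L(\lambda)=\sum_\mu E_{\mu\lambda}(-1)\,t^{\operatorname{ct}_c(\lambda)-\operatorname{ct}_c(\mu)}\operatorname{ch}(\mathbb C[V]\otimes S^\mu),$$
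*where $\operatorname{ct}_c(\lambda)=\sum_{b\in\lambda}\operatorname{ct}_c(b)$.*

**Theorem B.** *Let $c_0\ne0$ and let $L(\lambda)$ be unitary. Then $\bigoplus_i\operatorname{Ext}^i(\Delta(\mu),L(\lambda))$ is one-dimensional if $\mu$ is realized, and zero otherwise.*

**Theorem C.** *Let $W$ be any complex reflection group, and let $L\in\mathcal O_c$ be simple and unitary. There is an exact sequence of $H_c$-modules*
$$0\to C_{\dim V}\to\dots\to C_0\to L\to0,\qquad C_i=\bigoplus_{F\in\operatorname{Irr}W}\Delta(F)^{\oplus\dim\operatorname{Ext}^i(\Delta(F),L)} .$$
*It is a minimal graded free resolution of $L$ over $\mathbb C[V]$.*

Both hypotheses of Theorem B are needed, and every Gaussian binomial coefficient occurs in Theorem A (§8). All three theorems apply to the unitary ideals of subspace arrangements studied in [G3] and [FGM]. In particular, no irreducible representation occurs twice in the entire equivariant Betti table of such an ideal.

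Several ideas are borrowed. Viewing weights as real configurations is in the spirit of Webster [W]. The admissibility condition in §4 is the homogeneity condition of Kleshchev and Ram [KR] for a certain tree. Section 7 adapts the Hodge-theoretic construction of BGG resolutions in Lie theory [CD, Co], and uses the Laplacian of [Ci, HW].

## 2. Conventions and quoted results

Let $y_1,\dots,y_n$ be a basis of $V$, with dual basis $x_1,\dots,x_n$. On $\Lambda V^*$ let $\theta_j$ be exterior multiplication by $x_j$, and let $\iota_j$ be contraction with $y_j$. The Koszul complex
$$K_i=\Lambda^iV^*\otimes L,\qquad \partial=\sum_j\iota_j\otimes x_j$$
computes $\operatorname{Tor}_i^{\mathbb C[V]}(\mathbb C,L)$.

**Fact 1** ([G3, Theorem 1.4], arXiv numbering). *For every simple $L\in\mathcal O_c$, the multiplicity of $F$ in $\operatorname{Tor}_i^{\mathbb C[V]}(\mathbb C,L)$ is $\dim\operatorname{Ext}^i_{\mathcal O_c}(\Delta(F),L)$.*

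From here through §6, $W=G(\ell,1,n)$ and $c_0\neq0$. Let $\zeta=e^{2\pi i/\ell}$, and let $\zeta_k\in W$ multiply the standard basis vector $y_k$ by $\zeta$. Put
$$\sigma_{jk}=\sigma_{kj}=\sum_{r=0}^{\ell-1}\zeta_k^rs_{jk}\zeta_k^{-r},\qquad \phi_k=\sum_{j<k}\sigma_{jk}.$$
Let $d$ be a polynomial with $d(\zeta^j)=d_j$ for all $j$. The commutation relations in $H_c$ are
$$[y_k,x_k]=1-c_0\sum_{j\ne k}\sigma_{jk}-d(\zeta_k)+d(\zeta^{-1}\zeta_k),\qquad [y_k,x_j]=c_0\sum_r\zeta^{-r}\zeta_k^rs_{jk}\zeta_k^{-r}\quad(j\neq k).\tag{1}$$
The Dunkl–Opdam subalgebra is generated by the commuting elements $\zeta_k$ and $z_k=y_kx_k+c_0\phi_k$.

Call $h:\lambda\to\mathbb R$ *generic* if no $h(b)$, and no $h(b)-h(b')$ with $b\ne b'$, is an integer. The connected components of the generic set are *alcoves*. An alcove is specified by a pair $(P,Q)$, where $Q=\lfloor h\rfloor$ and $P$ numbers the boxes by decreasing fractional part of $h$. Conditions (Π1)–(Π3) then become exactly the conditions defining the set $\Gamma_c(\lambda)$ of [G2, FGM].

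**Fact 2** ([G2, Theorem 1.1], with eigenvalues from [G1, Theorem 5.1]). *Suppose $L(\lambda)$ is diagonalizable.*

*(a) It has a basis $f_{P,Q}$ indexed by the alcoves in $\Pi$. The vector $f_{P,Q}$ has degree $\sum_b Q(b)$. For $b=P^{-1}(k)$, it is an eigenvector of $\zeta_k$ and $z_k$ with respective eigenvalues*
$$\zeta^{\beta(b)-Q(b)}\qquad\text{and}\qquad Q(b)+1+d_{\beta(b)-Q(b)-1}-\operatorname{ct}_c(b).$$

*(b) Let $b$ be a removable box. Suppose $T^kp(b)$ is the point of a box of $\lambda$, with $k>0$ minimal. Then there are $0<l<k$ and an addable box $b^\circ$ with $p(b^\circ)=T^lp(b)$.*

We use the renormalized generators
$$u_k=x_ky_k-c_0\phi_k-d(\zeta_k).$$
A vector has *weight* $((t_k,j_k))_k\in X^n$ if $u_k$ acts by $t_k$ and $\zeta_k$ acts by $\zeta^{j_k}$. Write $L[w]$ for the generalized weight space of weight $w$.

Let $w_0\in S_n$ be the longest element and let $k'=n+1-k$. By (1),
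$$w_0u_kw_0=z_{k'}-1-d(\zeta^{-1}\zeta_{k'}).$$
Thus the vectors $w_0f_{P,Q}$ form a weight basis. *The weight of the alcove of $h$ is obtained by listing the boxes by increasing fractional part of $h$ and recording the points $T^{\lfloor h(b)\rfloor}p(b)$.*

## 3. Koszul homology and weight spaces

Fix $\mu$ and a standard tableau $U$ on it. Identify the boxes of $\mu$ with $1,\dots,n$ through $U$, and let $w=(p(1),\dots,p(n))$.

For $S\subseteq\mu$, let $w^S\in X^n$ consist of the points $p(k)$ for $k\notin S$ in increasing order of $k$, followed by the points $T^{-1}p(k)$ for $k\in S$ in decreasing order of $k$.

**Proposition 3.1.** *For any $L=L(\lambda)$ there is $R(q)\in\mathbb Z_{\ge0}[q]$ such that*
$$\sum_{S\subseteq\mu}q^{|S|}\dim L[w^S]=E_{\mu\lambda}(q)+(1+q)R(q).$$

*Proof.* A tilde over an element of $\mathbb CW$ denotes its diagonal action on $K$. Set
$$\tilde u_k=\partial(\theta_k\otimes y_k)+(\theta_k\otimes y_k)\partial-c_0\tilde\phi_k-d(\tilde\zeta_k).$$
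The operators $\tilde u_k$ and $\tilde\zeta_k$ commute with $\partial$. They preserve the homological degree and the total degree, whose graded pieces are finite-dimensional.

Regard $K$ as a complex of modules over the free algebra on these $2n$ operators. Write $[\,\cdot:w]$ for the composition multiplicity of the one-dimensional module of weight $w$. Additivity gives
$$\sum_i[K_i:w]q^i=\sum_i[H_i(K):w]q^i+(1+q)\sum_i[\partial K_{i+1}:w]q^i.\tag{2}$$

On homology, $\tilde u_k$ acts as $-c_0\phi_k-d(\zeta_k)$. On the Young basis vector of a standard tableau with $k$ in box $v$, the elements $\phi_k$ and $\zeta_k$ act by $\ell\operatorname{ct}(v)$ and $\zeta^{\beta(v)}$. The $k$th entry of its weight is therefore $p(v)$. Since $c_0\ne0$, this weight determines the tableau. So $[H_i(K):w]$ is the multiplicity of $S^\mu$ in $H_i(K)$. By Fact 1, the first sum on the right of (2) is $E_{\mu\lambda}(q)$.

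It remains to compute $[K_i:w]$. Put $N_k=\theta_k\iota_k$ and, for $j\neq k$, put $A_{kj}=\theta_k\iota_j\otimes[y_k,x_j]$. Then
$$\partial(\theta_k\otimes y_k)+(\theta_k\otimes y_k)\partial=1\otimes x_ky_k+N_k\otimes[y_k,x_k]+\sum_{j\ne k}A_{kj}.$$
We also have
$$c_0\tilde\sigma_{jk}=c_0(1-N_j-N_k)\otimes\sigma_{jk}+A_{kj}+A_{jk}.$$
To check this, apply the reflection $\zeta_k^rs_{jk}\zeta_k^{-r}$ to $x_S=\bigwedge_{i\in S}x_i$. The result is $x_S$ if $j,k\notin S$, and $-x_S$ if $j,k\in S$. If $j\in S$ and $k\notin S$, it is $\zeta^{-r}\theta_k\iota_jx_S$, which matches (1). The remaining case is symmetric.

Combining the two identities gives
$$\tilde u_k=D_k+\sum_{j>k}A_{kj}-\sum_{j<k}A_{jk},$$
where $D_k$ preserves each $x_S\otimes L$. Every $A$-term here replaces an element of $S$ by a smaller one. So filter $K_i$ by $\sum_{j\in S}j$. On the associated graded module, $\tilde u_k$ acts by $D_k$.

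Order $\{1,\dots,n\}$ by listing the complement of $S$ increasingly and then $S$ decreasingly. Call this order $<_S$. By (1), $D_k$ acts on $x_S\otimes L$ by
$$x_ky_k-c_0\sum_{j<_Sk}\sigma_{jk}-d(\zeta_k)+\begin{cases}1&k\in S,\\0&k\notin S.\end{cases}$$
Moreover, $\tilde\zeta_k$ acts by $\zeta^{-1}\zeta_k$ if $k\in S$, and by $\zeta_k$ otherwise.

After conjugation by the permutation that sorts $<_S$, these are the standard operators $(u_i,\zeta_i)$, shifted by $T$ in the positions coming from $S$. Hence $x_S\otimes L$ contributes $\dim L[w^S]$ to $[K_{|S|}:w]$. This number is finite, because $\sum_k u_k$ is the Euler element up to an additive constant. ∎

## 4. A counting problem for words

A *word on a partition $\nu$* is an arrangement of the contents of $\nu$ together with one bar. The *neighbours* of a letter $a$ are the letters $a\pm1$, together with the bar if $a=0$. A word is *admissible* if at least two neighbours, counted with multiplicity, lie between any two equal letters.

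Write $\omega\sim\omega'$ if $\omega[a]=\omega'[a]$ for all $a$, and the two words have equally many zeros to the left of the bar. In that case, matching the $i$th occurrences of each letter preserves the relative order of neighbours. So $\sim$ preserves admissibility.

A *repetition* in $\omega[a]$ is a pair of equal letters that are side by side in $\omega[a]$.

**Lemma 4.1.** *Let $\omega$ be an admissible word on $\nu\neq\emptyset$. There is a unique content $g$ of $\nu$ such that $\omega[a]$ has a repetition exactly when $\min(0,g)\le a<\max(0,g)$. For such $a$ the repetition is unique. It consists of the letter nearer to zero, and its two members lie on opposite sides of the bar.*

*Proof.* We first claim that, for $a>0$, there is an $a-1$ between any two letters $a$. Otherwise some two consecutive $a$'s enclose two letters $a+1$, which have no $a$ between them. Descending induction on $a$ rules this out. The symmetric statement holds for negative letters.

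Thus, for $a\geq 0$, a repetition in $\omega[a]$ is a pair of consecutive $a$'s enclosing no $a+1$. If $a>0$, the pair encloses two letters $a-1$, and hence a repetition in $\omega[a-1]$. If $a=0$, it encloses at most one $-1$ by the claim, so it encloses exactly one $-1$ and the bar. The negative side is symmetric.

Every repetition therefore encloses the bar, so each $\omega[a]$ has at most one. The words $\omega[0]$ and $\omega[-1]$ cannot both have one, since it would be the same pair of zeros. This proves that the integer $g$ exists. If $g>0$, then $\nu$ has two boxes of content $g-1$, and hence a box of content $g$. The case $g<0$ is symmetric. ∎

Fix a standard tableau on $\nu$, regarded as a total order on its boxes. For $S\subseteq\nu$, let $\omega_S$ be the following word: the contents of the boxes of $S$ in decreasing tableau order, then the bar, then the contents of the other boxes in increasing tableau order.

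A *hook* consists of a box of content $g$, all boxes directly above it, and all boxes directly to its left. There are $e$ hooks, of sizes $2i-1+|g|$ for $1\le i\le e$. They partition the rectangle of §1.2.

**Proposition 4.2.** *Let $\omega$ be an admissible word on $\nu$. Then $\omega_S\sim\omega$ if and only if $S$ is the union of the reversed strips and exactly $\kappa$ hooks. Hence*
$$\sum_{S:\ \omega_S\sim\omega}q^{|S|}=F(\nu,\omega).$$

*Proof.* **Step 1: a solution exists.** We induct on $|\nu|$, the empty case being trivial. Let $v$ be the last box, let $a$ be its content, and let $n_i$ be the number of boxes of content $i$. As $v$ is removable,
$$n_{a-1}+n_{a+1}+\delta_{a,0}=2n_a-1.$$
The left side counts the neighbours of $a$, and at least $2n_a-2$ of them lie between the first and the last $a$. So either no neighbour precedes the first $a$, or no neighbour follows the last $a$.

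Thus $\omega\sim a\,\omega'$ or $\omega\sim\omega'a$, where $\omega'$ is an admissible word on $\nu\setminus\{v\}$. By induction $\omega'\sim\omega_{S'}$ for some $S'$. Take $S=S'\cup\{v\}$ in the first case and $S=S'$ in the second.

**Step 2: every solution has the stated form.** By transposing $\nu$ and negating the letters, we may assume $g\ge0$. Suppose $\omega_S\sim\omega$. Then Lemma 4.1 applies to $\omega_S$, with the same $g$.

For each $a$, the boxes of contents $a$ and $a+1$ form a staircase $v_1<\dots<v_t$, where $v_1$ has the content nearer to zero. The word $\omega_S[a]$ is built by attaching the contents of $v_1,v_2,\dots$ in turn. A box of $S$ is attached at the left end, and any other box at the right end. Induction along the staircase gives two equivalences.

1. The word $\omega_S[a]$ alternates if and only if $v_{2i}$ and $v_{2i+1}$ are attached on the same side whenever both exist.
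2. For $a\ge0$, both halves of $\omega_S[a]$ read $a,a+1,a,\dots$ outward from the bar if and only if $v_{2i-1}$ and $v_{2i}$ are attached on the same side whenever both exist.

By Lemma 4.1, the second situation holds for $0\le a<g$, and the first holds for all other $a$. The pairs of boxes linked in this way are the horizontal dominoes with both contents $\le g$ and the vertical dominoes with both contents $\ge g$. The classes generated by these links are the hooks and the strips. So $S$ is a union of hooks and strips.

The last box of a strip is the final box $v_t$ of the staircase used to define whether that strip is reversed. There are two cases.

- In the first situation $t$ is even, so $\omega[a]$ has different letters at its two ends. It begins with $\operatorname{ct}(v_t)$ exactly when $v_t\in S$.
- In the second situation $t$ is odd and both halves are nonempty. The word begins with $a=\operatorname{ct}(v_t)$ exactly when its left half has odd length, which again means $v_t\in S$.

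So $S$ contains exactly the reversed strips.

The number of hooks in $S$ is the number of letters $g$ to the left of the bar in $\omega_S$. If $g=0$, this is $\kappa$ by the definition of $\sim$. If $g>0$, it is $\kappa$ because the repetition in $\omega[g-1]$ locates the bar.

**Step 3: every set of the stated form is a solution.** Let $S$ have the stated form, and let $S_0$ be a solution from Step 1. By Step 2, the two sets contain the same strips and equally many hooks. Each hook has exactly one box of each content $0,\dots,g$. So $S$ and $S_0$ have equally many boxes of each of these contents.

Thus $\omega_S$ and $\omega_{S_0}$ have equally many zeros left of the bar. By the second equivalence, $\omega_S[a]=\omega_{S_0}[a]$ for $0\le a<g$.

For any other $a$, both words alternate by the first equivalence. If $t$ is odd they therefore coincide. If $t>0$ is even, each is determined by the side on which $v_t$ is attached. Since $v_t$ is then the last box of a strip, they again coincide. Hence $\omega_S\sim\omega_{S_0}\sim\omega$.

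The generating function follows from
$$\sum_{I\subseteq\{1,\dots,e\},\ |I|=\kappa}q^{\sum_{i\in I}(2i-1+|g|)}=q^{\kappa(\kappa+|g|)}\binom e\kappa_{q^2}.\qquad∎$$

## 5. Proof of Theorem A

Let $L=L(\lambda)$ be diagonalizable. Order the boxes whose points lie in a given $T$-orbit by the first coordinate of $p(b)$. Ties occur only along a diagonal of one component, and we break them by $<$. Call the resulting order $\prec$.

Let $b\prec b'$ be consecutive, so that $p(b')=T^kp(b)$ with $k\ge0$. Introduce a symbol $*$, at which every function on $\lambda$ is given the value $0$. A *separator* is a pair $(b'',t)\in(\lambda\cup\{*\})\times\mathbb Z$ with the following two properties.

- If $b''\in\lambda$, then $T^tp(b'')$ is adjacent to $p(b')$. If $b''=*$, then $T^{-t}p(b')$ is a base point.
- For all $h\in\Pi$,
$$h(b)-k<h(b'')-t<h(b').\tag{3}$$

**Lemma 5.1.** *Every consecutive pair $b\prec b'$ has two distinct separators.*

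*Proof.* If $k=0$, then $b$ and $b'$ are opposite corners of a $2\times2$ square. Take the other two boxes, with $t=0$.

Let $k>0$. We first find a separator with $t=0$. If there is a box immediately above or to the left of $b'$, take it. Then (3) follows from (Π3) and (Π1). Otherwise $p(b')$ is a base point, and $(*,0)$ works by (Π2) and (Π1).

Next we find a separator with $t>0$. If $b$ is not removable, take a box immediately below or to the right of $b$, with $t=k$. Then (3) follows from (Π1) and (Π3).

If $b$ is removable, take $l$ and $b^\circ$ from Fact 2(b), and put $t=k-l>0$. If $b^\circ$ has a box $b''$ immediately above it or to its left, then $T^lp(b)$ is adjacent to $p(b'')$, and $T^tp(b'')$ is adjacent to $p(b')$. Both inequalities in (3) follow from (Π3). Otherwise $p(b^\circ)$ is a base point. Then $h(b)<l$ by (Π2), and $(*,t)$ works. ∎

**Corollary 5.2.** *The quantity $h(b)-\operatorname{ct}_c(b)$ increases strictly along $\prec$ for $h\in\Pi$, and weakly for $h\in\overline\Pi$. Each $\mu$ is realized by at most one $m$. The weight spaces of $L$ have dimension at most one.*

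*Proof.* The first claim follows from (3), since $k=\operatorname{ct}_c(b)-\operatorname{ct}_c(b')$. The second follows because $m(b)-\operatorname{ct}_c(b)$ is the first coordinate of $T^{m(b)}p(b)$.

For the third, let the alcove of $h\in\Pi$ have weight $((t_i,j_i))_i$, and let $b_i$ be the box in position $i$. Then $h(b_i)-\operatorname{ct}_c(b_i)$ is $t_i$ plus the fractional part of $h(b_i)$. Within one $T$-orbit the $t_i$ differ by integers, so $\prec$ is the lexicographic order on the pairs $(t_i,i)$. The weight therefore determines each $b_i$, and then the alcove. ∎

Suppose $m$ realizes $\mu$, and put $\hat p(b)=T^{m(b)}p(b)$. Let $\eta:\lambda\to\mathbb R$ have distinct nonzero values. Define a word $\omega_j(\eta)$ on $\mu^j$ by listing the boxes with $\hat p(b)\in G^{\mathbb Z}\rho_j$ in increasing order of $\eta$, writing their letters, and placing the bar at $0$.

Let $h_0$ be the row-reading tableau of $\lambda$ divided by $n+1$. Then $h_0\in\Pi$. With $\eta_0=h_0-m$, we have $\omega_j=\omega_j(\eta_0)$. Call $\eta$ *compatible* if both of the following hold.

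- The differences $\eta(b)-\eta(b')$ and $\eta_0(b)-\eta_0(b')$ have the same sign whenever $\hat p(b)$ and $\hat p(b')$ are adjacent.
- The numbers $\eta(b)$ and $\eta_0(b)$ have the same sign whenever $\hat p(b)$ is a base point.

Compatibility implies $\omega_j(\eta)\sim\omega_j$ for every $j$.

**Lemma 5.3.** *(a) We have $m+\varepsilon\eta\in\Pi$ for all small $\varepsilon>0$ if and only if $\eta$ is compatible.*

*(b) Each $\omega_j$ is admissible.*

*Proof.* (a) Consider the following finitely many affine functions of $h$, where now $k\in\mathbb Z$ is arbitrary:

- $h(b)-h(b')-k$, when $T^kp(b)$ is adjacent to $p(b')$;
- $h(b)-k$, when $T^kp(b)$ is a base point.

Each has a constant nonzero sign on $\Pi$. For the first family, use (Π3) if $k\neq0$, exchanging $b$ and $b'$ if necessary. If $k=0$, the boxes lie on neighbouring diagonals of one component, so they are comparable and (Π1) applies. For the second family, use (Π2) or $h(b)>0$.

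Conversely, these signs cut out $\Pi$, since (Π1) follows from the cases with $k=0$.

As $m\in\overline\Pi$, the functions that do not vanish at $m$ have the correct sign near $m$. Those that vanish at $m$ correspond exactly to the conditions defining compatibility, and their correct signs can be read off at $h_0=m+\eta_0$.

(b) Let $b$ and $b'$ give consecutive occurrences of a letter in $\omega_j$, in that order. For small $\varepsilon>0$ the point $h=m+\varepsilon\eta_0$ lies in $\Pi$. Applying Corollary 5.2 to it shows that $b\prec b'$ are consecutive, with $k=m(b)-m(b')$.

For a separator $(b'',t)$, inequality (3) reads
$$m(b')+\varepsilon\eta_0(b)<m(b'')-t+\varepsilon\eta_0(b'')<m(b')+\varepsilon\eta_0(b').$$
Hence $t=m(b'')-m(b')$ and $\eta_0(b)<\eta_0(b'')<\eta_0(b')$. If $b''$ is a box, then $\hat p(b'')$ is adjacent to $\hat p(b')$. If $b''=*$, then $\hat p(b')$ is a base point and the bar lies between the two letters.

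So each separator gives a neighbour between the two letters. Distinct separators give distinct neighbours, because $b''$ determines $t$. Lemma 5.1 finishes the proof. ∎

Order each $\mu^j$ by the tableau $U$ fixed in §3.

**Lemma 5.4.** *The sequence $w^S$ is a weight of $L$ if and only if $\mu$ is realized and $\omega_{S\cap\mu^j}\sim\omega_j$ for all $j$.*

*Proof.* For a bijection $\pi:\lambda\to\mu$ put
$$\eta(b)=\begin{cases}-U(\pi b)&\pi b\in S,\\ \phantom{-}U(\pi b)&\pi b\notin S.\end{cases}\tag{4}$$
Suppose an integer function $m$ satisfies $T^{m(b)}p(b)=p(\pi b)$ for all $b$. Then, for small $\varepsilon>0$, the point $m+\varepsilon\eta$ is generic of weight $w^S$. Moreover $\omega_j(\eta)=\omega_{S\cap\mu^j}$.

Assume that $m$ realizes $\mu$ and that the equivalences hold. Choose $\pi$ by matching the $i$th occurrence of each letter in $\omega_j$ with its $i$th occurrence in $\omega_{S\cap\mu^j}$. Then $\eta$ is compatible, so $w^S$ is a weight by Lemma 5.3(a).

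Conversely, suppose an alcove $(P,Q)$ in $\Pi$ has weight $w^S$. Matching positions in this weight defines a bijection $\pi$. Put $m(b)=Q(b)+1$ if $\pi b\in S$, and $m(b)=Q(b)$ otherwise. Then $T^{m(b)}p(b)=p(\pi b)$, and $m+\varepsilon\eta$ lies in the given alcove for small $\varepsilon>0$. So $m$ realizes $\mu$. By Lemma 5.3(a), $\eta$ is compatible, which gives the equivalences. ∎

*Proof of Theorem A.* If $\mu$ is not realized, the left side of Proposition 3.1 vanishes by Lemma 5.4. Hence $E_{\mu\lambda}=0$.

If $\mu$ is realized, Corollary 5.2, Lemmas 5.3 and 5.4, and Proposition 4.2 show that the left side equals $\prod_jF(\mu^j,\omega_j)$. All exponents of $q$ in this product have the same parity. Since $R$ has nonnegative coefficients, this forces $R=0$, and the formula follows.

The composition factors counted in Proposition 3.1 have total degree
$$|S|+\sum_b Q(b)=\sum_b m(b)=\operatorname{ct}_c(\lambda)-\operatorname{ct}_c(\mu).$$
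So every copy of $S^\mu$ in $\operatorname{Tor}_*^{\mathbb C[V]}(\mathbb C,L)$ lies in this degree. The character formula is then the Euler characteristic of the minimal equivariant free resolution. ∎

## 6. Proof of Theorem B

Let $L(\lambda)$ be unitary and let $m$ realize $\mu$. By Theorem A, it suffices to show that $\kappa\in\{0,e\}$ for every component of $\mu$. Suppose instead that $0<\kappa<e$ for $\mu^j$.

By Proposition 4.2 and Lemma 5.4, there are weights $w^S$ and $w^{S'}$ of $L$ such that $S'$ is obtained from $S$ by replacing the smallest hook of $\mu^j$ with the second smallest. The contents of the second hook are those of the first, together with one positive and one negative integer. Let $a$ be the one of these two with $ac_0>0$.

The sets $S$ and $S'$ contain different numbers of boxes with point $G^a\rho_j$. Compare the corresponding points $m+\varepsilon\eta$ and $m+\varepsilon\eta'$ of $\Pi$ given by (4). They show that, for some box $b$ with $\hat p(b)=G^a\rho_j$, the function $h(b)-m(b)$ takes both signs on $\Pi$.

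Since $\Pi$ is open and convex, it contains a point with $h(b)=m(b)$ whose other coordinates are generic. Increase $h(b)$ slightly. We obtain an alcove in $\Pi$ whose weight begins with
$$G^a\rho_j=(-d_j-a\ell c_0,\ j).$$
On the corresponding weight vector $f$, the operator $x_1y_1=u_1+d(\zeta_1)$ acts by $-a\ell c_0<0$. This contradicts $(f,x_1y_1f)=(y_1f,y_1f)\ge0$. ∎

## 7. Proof of Theorem C

Now $W$ is arbitrary. For a reflection $r$ write $r(x)=x-\langle x,\alpha_r^\vee\rangle\alpha_r$. Then
$$[y,x]=\langle x,y\rangle-\sum_rc_r\langle\alpha_r,y\rangle\langle x,\alpha_r^\vee\rangle r .\tag{5}$$
Let $\theta_r$ be exterior multiplication by $\alpha_r$, and let $\iota_r$ be contraction with $\alpha_r^\vee$. On $\Lambda V^*$ we have
$$r=1-\theta_r\iota_r,\qquad\text{and hence}\qquad r\iota_r=\iota_r.\tag{6}$$

The Euler element $\mathrm{eu}=\sum_j x_jy_j+\sum_r c_r(1-r)$ commutes with $W$ and satisfies $[\mathrm{eu},x]=x$ and $[\mathrm{eu},y]=-y$. Let $c_F$ be the scalar by which $\sum_r c_r(1-r)$ acts on $F$. Grade $L$ by the eigenvalues of $\mathrm{eu}$, and give $\Lambda^iV^*\otimes L_a\subset K_i$ degree $a+i$.

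Let $B\subset H_c$ be the subalgebra generated by $V$ and $W$. Make $K_i$ a graded $B$-module by letting $W$ act diagonally and letting $y\in V$ act by $1\otimes y$.

**Step 1: a large resolution.** By the PBW theorem,
$$M_i:=H_c\otimes_BK_i=\mathbb C[V]\otimes\Lambda^iV^*\otimes L.$$
Define
$$D(f\otimes\xi\otimes v)=\sum_j\big(fx_j\otimes\iota_j\xi\otimes v-f\otimes\iota_j\xi\otimes x_jv\big).$$
This is the Koszul bimodule resolution of $\mathbb C[V]$, tensored over $\mathbb C[V]$ with $L$. So $M_\bullet\to L$ is a resolution by graded $\mathbb C[V]\rtimes W$-modules. The augmentation $H_c\otimes_BL\to L$ is $H_c$-linear.

We claim that $D$ is also $H_c$-linear. For $y\in V$, equations (5) and (6) give
$$\begin{aligned}yD(1\otimes\xi\otimes v)-D(1\otimes\xi\otimes yv)&=\sum_j\big([y,x_j]\otimes\iota_j\xi\otimes v-1\otimes\iota_j\xi\otimes[y,x_j]v\big)\\&=-\sum_rc_r\langle\alpha_r,y\rangle\,1\otimes(r\iota_r\xi-\iota_r\xi)\otimes rv=0.\end{aligned}$$
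So the restriction of $D$ to $1\otimes K_i$ is $B$-linear. Its $H_c$-linear extension agrees with $D$, since both are $\mathbb C[V]$-linear.

**Step 2: cutting it down.** On a graded $H_c$-module $M$ with finite-dimensional graded pieces, $\mathrm{eu}-\deg$ is an $H_c$-linear endomorphism. Let $M^0$ be its generalized kernel. The functor $M\mapsto M^0$ is exact, and $L^0=L$. Hence $C_i:=M_i^0$ is a resolution of $L$.

Put $\Phi(A)=(H_c\otimes_BA)^0$ for graded subquotients $A$ of the $B$-modules $K_i$. By PBW, $\Phi$ is exact. Consider a copy of $F$ placed in degree $a$ and killed by $V$. On its induced module $\Delta(F)$, the operator $\mathrm{eu}-\deg$ is the scalar $c_F-a$. Filtering $A$ by its submodules $A_{\le a}$ gives the following.

- **(i)** If no $F$ occurs in $A$ in degree $c_F$, then $\Phi(A)=0$.
- **(ii)** If $V$ kills $A$, and each $F$ occurs only in degree $c_F$, then $\Phi(A)=\bigoplus_F\Delta(F)^{\oplus[A:F]}$.

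**Step 3: identifying the terms.** The operator $\delta=\sum_j\theta_j\otimes y_j:K_i\to K_{i+1}$ is a degree-preserving $B$-linear differential. Let $I_i\subset Z_i\subset K_i$ be its image and kernel in $K_i$. These are $B$-submodules. Since
$$(\iota_j\otimes1)\delta+\delta(\iota_j\otimes1)=1\otimes y_j,$$
the space $V$ kills $Z_i/I_i$.

By (5) and (6), on $K_i$ we have
$$\Box:=\partial\delta+\delta\partial=1\otimes\sum_jx_jy_j+i-\sum_rc_r(1-r)\otimes r=\deg-\sum_rc_r(1-r\otimes r).$$
Thus $\Box$ acts by $a-c_F$ on the $F$-isotypic part in degree $a$.

We now use unitarity. Choose the $y_j$ orthonormal. For the positive definite tensor product form on $K$, the operator $\delta$ is adjoint to $\partial$. Finite-dimensional Hodge theory in each degree gives
$$K_i=\mathcal H_i\oplus I_i\oplus\partial K_{i+1},\qquad Z_i=\mathcal H_i\oplus I_i,\qquad \mathcal H_i:=\ker(\Box|_{K_i})\cong\operatorname{Tor}_i^{\mathbb C[V]}(\mathbb C,L).$$
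So (i) applies to $I_i$ and to $K_i/Z_i$, while (ii) applies to $Z_i/I_i$. By exactness of $\Phi$,
$$C_i=\Phi(K_i)\cong\Phi(Z_i)\cong\Phi(Z_i/I_i)=\bigoplus_F\Delta(F)^{\oplus[\mathcal H_i:F]}.$$

Fact 1 identifies these multiplicities. Finally, $C_i$ is free over $\mathbb C[V]$ of rank $\dim\operatorname{Tor}_i^{\mathbb C[V]}(\mathbb C,L)$, so the resolution is minimal. ∎

## 8. Examples

In these examples $\ell=2$, and $\bar a$ denotes the letter $-a$.

**The example of [FGM].** Take $c_0=1/3$, $d_0=-d_1=1/6$ and $\lambda=((1^2),(1^2))$. For $\mu=((1),(1^3))$ we get $\omega_0=|\,0$ and $\omega_1=\bar2\,|\,0\,\bar1$. For $\mu=((1^4),\emptyset)$ we get $\omega_0=\bar2\,\bar3\,|\,0\,\bar1$. In both cases $g=\kappa=0$ and exactly one strip, of size one, is reversed. So $E_{\mu\lambda}=q$, as found in [FGM].

**Unitarity is needed in Theorem B.** Take $c_0$ irrational and $d_0=-d_1=1/2$, so that $T\rho_0=\rho_1$. For $r=k+s$ with $k,s\ge1$, let
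$$\lambda=((r^k,k^s),(s^s)),\qquad\mu=(\emptyset,(r^r)).$$
Two boxes have points in the same $T$-orbit only if their contents agree. The removable boxes of $\lambda^0$ have contents $\pm s$, which do not occur in $\lambda^1$. So for no removable box $b$ is a positive $T$-translate of $p(b)$ the point of a box of $\lambda$. By [G2, Theorem 1.1], this condition implies that $L(\lambda)$ is diagonalizable.

The function equal to $1$ on $\lambda^0$ and $0$ on $\lambda^1$ realizes $\mu$. The word $\omega_1$ is the content sequence of a standard tableau on the $r\times r$ square, with $k$ zeros before the bar. Thus $g=0$, there are no strips, and
$$E_{\mu\lambda}(q)=q^{k^2}\binom rk_{q^2}.$$
In particular, the dimensions of individual Ext groups are unbounded among diagonalizable modules.

**The condition $c_0\ne0$ is needed in Theorem B.** Take $c_0=0$, $d_0=-d_1=1/2$ and $\lambda=((3,2,1),\emptyset)$. By (1), letting every $x_i$ and $y_i$ act by zero makes $S^\lambda$ a unitary $H_c$-module. Its third Tor group is $\Lambda^3V^*\otimes S^\lambda$. This contains $S^{((2,1),(2,1))}$ with multiplicity $c^{(3,2,1)}_{(2,1),(2,1)}=2$.
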